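\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\title{A spectral gap for Serrin's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the bottom of the volume-constrained stability spectrum of a solution of Serrin's problem in $\R^n$ is $0$ for a ball, $-1$ for a union of several balls, and less than $-1-\varepsilon(n)$ for every other solution. For these other solutions, the optimal upper bound is the value $-n/(n-1)$ of the cylinder if $n=2,3$, but not if $n\geq5$.
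\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$. Let $\Omega\subset\R^n$ be a nonempty open set that is the interior of a properly embedded smooth $n$-dimensional submanifold with boundary. It may be unbounded and disconnected. We write $\mu$ for the outward unit normal and $H$ for the corresponding mean curvature of $\partial\Omega$. We say that $\Omega$ is a solution of Serrin's problem if some $u\in C^\infty(\bar\Omega)$ satisfies
\begin{equation}\label{Serrin}
\begin{dcases}
\quad-\Delta u=n\quad\text{and}\quad u>0\qquad&\text{in $\Omega$,}\\
\quad u=0\quad\text{and}\quad|Du|=1&\text{on $\partial\Omega$.}
\end{dcases}
\end{equation}

By the work of J.~Serrin \cite{Serrin} and of H.~Weinberger \cite{Weinberger}, the bounded connected solutions are the balls of radius $1$. Unbounded solutions include the cylinder
\begin{equation}\label{cylinder}
\{y\in\R^{n-1}:|y|<(n-1)/n\}\times\R
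\end{equation}
and the periodic domains of M.~Fall, I.~Minlend, and T.~Weth \cite{FMW} that bifurcate from it. The latter show that the classification conjectured by H.~Berestycki, L.~Caffarelli, and L.~Nirenberg \cite{BCN} needs a further hypothesis.

M.~Eichmair and T.~Koerber \cite{EK} have found such a hypothesis in terms of the second variation
$$
Q(\phi)=\int_\Omega|D\phi|^2-\int_{\partial\Omega}(n-H)\,\phi^2
$$
of the underlying energy. Let
$$
\sigma(\Omega)=\inf\left\{Q(\phi):\phi\in C_c^\infty(\bar\Omega),\ \int_{\partial\Omega}\phi=0,\ \int_{\partial\Omega}\phi^2=1\right\}\in[-\infty,\infty).
$$
A solution is weakly stable in the sense of \cite{EK} precisely when $\sigma(\Omega)\geq0$.

\begin{thm}[{\cite[Theorem 2]{EK}}]\label{known}
A solution $\Omega$ of \eqref{Serrin} with $\sigma(\Omega)\geq0$ is a ball of radius $1$.
\end{thm}

In this paper, we show that the hypothesis of Theorem \ref{known} can be weakened to $\sigma(\Omega)>-1$. This is optimal in every dimension. We also classify the solutions with $\sigma(\Omega)=-1$ and show that a gap separates them from all remaining solutions. The gap is detected in balls of a fixed radius.

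\begin{thm}\label{main}
Let $n\geq2$. There are $\varepsilon>0$ and $R>0$, depending only on $n$, with the following property. Let $\Omega$ be a solution of \eqref{Serrin} and let $x$ lie in a component of $\Omega$ that is not a ball of radius $1$. There is $\phi\in C_c^\infty(\bar\Omega\cap B_R(x))$ with
$$
\int_{\partial\Omega}\phi=0\qquad\text{and}\qquad Q(\phi)<-(1+\varepsilon)\int_{\partial\Omega}\phi^2.
$$
Every solution $\Omega$ of \eqref{Serrin} therefore satisfies exactly one of the following alternatives.
\begin{itemize}
\item[$\circ$] $\sigma(\Omega)=0$ and $\Omega$ is a ball of radius $1$.
\item[$\circ$] $\sigma(\Omega)=-1$ and $\Omega$ is a disjoint union of at least two balls of radius $1$.
\item[$\circ$] $\sigma(\Omega)<-1-\varepsilon$.
\end{itemize}
\end{thm}

The cylinder \eqref{cylinder} has $n-H=n/(n-1)$. Slowly varying odd functions of the axial variable show that it has $\sigma=-n/(n-1)$. One may expect that the cylinder determines the size of the gap. We prove this in the plane and in space.

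\begin{thm}\label{sharp}
Let $n\in\{2,3\}$ and let $\Omega$ be a solution of \eqref{Serrin} with
$$
\sigma(\Omega)>-\frac n{n-1}.
$$
Then every component of $\Omega$ is a ball of radius $1$. If instead $n=2$ and $\sigma(\Omega)=-2$, then every component of $\Omega$ is a ball of radius $1$ or a strip of width $1$.
\end{thm}

The expectation is false from dimension five on.

\begin{prop}\label{counterexample}
Let $n\geq5$. There are unbounded connected solutions $\Omega$ of \eqref{Serrin} with $\sigma(\Omega)>-n/(n-1)$.
\end{prop}

We have not been able to decide whether Theorem \ref{sharp} holds for $n=4$, and we do not classify the case of equality for $n=3$. For $n\geq4$, the constant $\varepsilon$ in Theorem \ref{main} comes from a compactness argument and is not explicit.

These results are analogues of the gap found by J.~Simons \cite{Simons} for the first Jacobi eigenvalue of closed minimal hypersurfaces of the sphere; see \cite{ABB,ChenCheng} for constant mean curvature. No compactness, curvature, or topological assumption is made here. Stable solutions of the related one-phase Bernoulli problem have recently been classified for $n\leq6$; see \cite{CFFS,FRS,LZ}. That classification fails for $n\geq7$, and we do not use it.

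\subsection*{Outline of the arguments}
We rely on the gradient estimate and the finite volume rigidity proved in \cite{EK}. If the conclusion of Theorem \ref{main} fails for small $\varepsilon$ and large $R$, then $\Omega$ is somewhere close in measure to a packing of unit balls. The main difficulty is to rule out small necks where two of these balls touch. We do so by De Giorgi iteration for a suitable function of $Du$; see Proposition \ref{separation}. This step is modeled on C.~Bellettini's proof \cite{Bellettini} of the sheeting theorem of R.~Schoen and L.~Simon \cite{SchoenSimon} for stable minimal hypersurfaces.

For Theorem \ref{sharp} with $n=2$, we test $Q$ with $|D^2u+\Id|^{1/2}$. Similar powers of the curvature are used in \cite{ChenCheng,JerisonSavin}. For $n=3$, we test $Q$ with $|Df|^{1/2}$, where $f$ is the potential of a unit current through $\Omega$ between two distant points. Testing stability with the gradient of a harmonic function goes back to R.~Schoen and S.-T.~Yau \cite{SchoenYau}. The sharp constant comes from the vector field in Lemma \ref{field}. Proposition \ref{counterexample} is proved in Appendix \ref{appendix} by expanding $Q$ along the branch of solutions found in \cite{FMW}.

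\section{Gradient and volume estimates}
From now on, $\Omega$ is a solution of \eqref{Serrin}. Note that each of its components is again a solution. Unless indicated otherwise, $c$ and $C$ denote positive constants that depend only on $n$. A test function is a Lipschitz function on $\bar\Omega$ with compact support.

We use the following results from \cite[Corollaries 8 and 10, Lemma 11, and Proposition 18]{EK}.

\begin{lem}[\cite{EK}]\label{facts}
We have $|Du|<1$ and $u<1$ in $\Omega$, and $D^2u(\mu,\mu)=H-n$ on $\partial\Omega$. If $\Omega$ is connected and of finite volume, then $\Omega$ is a ball of radius $1$.
\end{lem}

Since $Du=-\mu$ has constant length on $\partial\Omega$, it follows that $D^2u\,\mu=(H-n)\,\mu$. Let
$$
T=D^2u+\Id\qquad\text{and}\qquad w=1-|Du|^2-2\,u.
$$
The tensor $T$ is trace-free and divergence-free. Up to normalization, $w$ is the function used in \cite{Weinberger}. We have $Dw=-2\,T\,Du$ and $\Delta w=-2\,|T|^2$. On $\partial\Omega$, we have $w=0$ and $\mu\cdot Dw=-2\,(n-1-H)$.

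\begin{lem}\label{w}
We have $w\geq0$ and $H\leq n-1$. If $\Omega$ is connected and not a ball, then $H<n-1$.
\end{lem}
\begin{proof}
Let $\delta>0$. The function $w+4\,\delta\,u+\delta\,|x|^2$ is strictly superharmonic. As $u$ and $w$ are bounded, it attains its minimum over $\bar\Omega$, necessarily on $\partial\Omega$. It is therefore nonnegative. Letting $\delta\to0$ gives $w\geq0$ and hence $H\leq n-1$. If $\Omega$ is connected and $H=n-1$ at some point, then $w=0$ by the Hopf lemma. Then $T=0$, so $\Omega$ is bounded and hence a ball.
\end{proof}

The divergence theorem applied to $\phi\,Du$ shows that every test function $\phi$ satisfies
\begin{equation}\label{trace}
\int_{\partial\Omega}\phi=n\int_\Omega\phi-\int_\Omega Du\cdot D\phi.
\end{equation}

\begin{lem}\label{Sobolev}
Every test function $\phi$ satisfies
$$
\|\phi\|_{L^{n/(n-1)}(\Omega)}\leq C\int_\Omega(|\phi|+|D\phi|).
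$$
Moreover, $|\Omega\cap B_1(x)|\geq c$ for every $x\in\Omega$.
\end{lem}
\begin{proof}
The extension of $\phi$ by zero has total variation $\int_\Omega|D\phi|+\int_{\partial\Omega}|\phi|$. The first claim follows from the Sobolev inequality in $\R^n$ and \eqref{trace}. Let $\theta(r)=r^{-n}\,|\Omega\cap B_r(x)|$. Taking $\phi$ to be a cutoff function gives $\theta(r/2)\leq C\,\theta(r)^{n/(n-1)}$ for $r\leq1$. If $\theta(1)$ were small, we would have $\theta(2^{-j})\to0$. This is impossible since $x\in\Omega$.
\end{proof}

\section{Stability up to a constant}
Let $\gamma\geq0$ and let $U\subset\R^n$ be open. We say that $\Omega$ is \emph{$\gamma$-stable in $U$} if
$$
Q(\phi)\geq-\gamma\int_{\partial\Omega}\phi^2
$$
for all test functions $\phi$ supported in $U$, without any constraint on their mean. By approximation, it suffices to consider smooth $\phi$. The next lemma is a variant of the balancing argument in \cite[Lemma 20]{EK}.

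\begin{lem}\label{balancing}
If $\Omega$ has infinite volume and $\sigma(\Omega)\geq-\gamma$, then $\Omega$ is $\gamma$-stable in $\R^n$.
\end{lem}
\begin{proof}
Let $V(\lambda)=|\Omega\cap B_\lambda(0)|$. Since $V(\lambda)\leq C\,\lambda^n$, there are $\lambda_j\to\infty$ with $V(2\,\lambda_j)\leq2^{n+1}\,V(\lambda_j)$. Choose $\eta_j\in C_c^\infty(B_{2\lambda_j}(0))$ with $0\leq\eta_j\leq1$, $\eta_j=1$ in $B_{\lambda_j}(0)$, and $|D\eta_j|\leq2/\lambda_j$. By \eqref{trace},
$$
a_j=\int_{\partial\Omega}\eta_j\geq(n-o(1))\,V(\lambda_j)\to\infty.
$$
Thus $\eta_j/a_j\to0$ in $L^2(\partial\Omega)$ and $D\eta_j/a_j\to0$ in $L^2(\Omega)$. Given $\phi\in C_c^\infty(\bar\Omega)$, the function $\phi_j=\phi-(\eta_j/a_j)\int_{\partial\Omega}\phi$ has integral zero over $\partial\Omega$. Hence $Q(\phi_j)\geq-\gamma\int_{\partial\Omega}\phi_j^2$. We let $j\to\infty$, using Fatou's lemma for the term that contains $n-H>0$.
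\end{proof}

\begin{lem}\label{Hessian}
Let $0\leq\varepsilon\leq1$ and let $\Omega$ be $(1+\varepsilon)$-stable in $U$. Every test function $\eta$ supported in $U$ satisfies
$$
\int_\Omega|T|^2\,\eta^2\leq2\,(n+1)\,\varepsilon\int_\Omega\eta^2+8\int_\Omega|D\eta|^2.
$$
\end{lem}
\begin{proof}
Since $\Div(T\,Du)=|T|^2$,
\begin{align*}
\int_\Omega|T|^2\,\eta^2&=\int_{\partial\Omega}(n-1-H)\,\eta^2-2\int_\Omega\eta\,T(Du,D\eta)\\
&\leq\varepsilon\int_{\partial\Omega}\eta^2+3\int_\Omega|D\eta|^2+\frac12\int_\Omega|T|^2\,\eta^2.
\end{align*}
By \eqref{trace}, $\int_{\partial\Omega}\eta^2\leq(n+1)\int_\Omega\eta^2+\int_\Omega|D\eta|^2$. Combining these estimates gives the claim.
\end{proof}

\begin{lem}\label{nondegeneracy}
Let $x\in\R^n$ and let $\Omega$ be $2$-stable in $B_3(x)$. For $0<\delta<1$,
$$
|\{y\in\Omega\cap B_1(x):u(y)<\delta\}|\leq C\,\sqrt\delta.
$$
If $x\in\Omega$, there is $y\in B_1(x)$ with $B_{r_0}(y)\subset\Omega$, where $r_0>0$ depends only on $n$.
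\end{lem}
\begin{proof}
Let $\eta\geq0$ be a cutoff function that is supported in $B_2(x)$ and equal to $1$ in $B_1(x)$. By \eqref{trace} with $\phi=\eta^2\min\{u,2\,\delta\}$,
$$
\int_{\Omega\cap\{u<2\delta\}}\eta^2\,|Du|^2\leq C\,\delta.
$$
Next, let $\phi=\eta^2\,(1-|Du|^2)\,(2-u/\delta)_+$, which also vanishes on $\partial\Omega$. The derivative of the last factor makes a nonpositive contribution to $Du\cdot D\phi$. By \eqref{trace}, the Cauchy--Schwarz inequality, and Lemma \ref{Hessian},
$$
n\int_\Omega\phi\leq C\int_{\Omega\cap\{u<2\delta\}}\eta\,|Du|\,(1+|D^2u|)\leq C\,\sqrt\delta.
$$
The first claim follows because $1\leq\phi+|Du|^2$ at all points of $\Omega\cap B_1(x)$ where $u<\delta$. If $x\in\Omega$, this claim and Lemma \ref{Sobolev} give a point $y\in\Omega\cap B_1(x)$ with $u(y)\geq r_0$. Since $|Du|\leq1$, we have $B_{r_0}(y)\subset\Omega$.
\end{proof}

\section{Separation of sheets}
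\begin{lem}\label{g}
There are $\delta\in(0,1)$ and $g\in C^\infty(\R^n)$ such that the following hold for all $|\xi|\leq1$.
\begin{itemize}
\item[(a)] $\tr(D^2g(\xi)\,A^2)\geq\delta\,|A|^2$ for every symmetric trace-free matrix $A$.
\item[(b)] $\xi\cdot Dg(\xi)\leq g(\xi)-\delta$ if $|\xi|=1$.
\item[(c)] $g(\xi)<0$ if $\operatorname{dist}(\xi,\{\pm e_n\})\leq\delta$, and $g(\xi)>\delta$ if $|\xi_n|\leq\delta$.
\end{itemize}
\end{lem}
\begin{proof}
Write $z=\xi_n$ and $r^2=|\xi|^2-z^2$. For $\tau\in(0,1)$, let
$$
g=h+\tau\,\zeta,\qquad h=\sqrt{r^2+\tau^4},\qquad\zeta=11+13\,r^2-11\,z^2-r^4+6\,r^2\,z^2-z^4.
$$
We have $g(\pm e_n)=\tau^2-\tau<0$, and $g\geq11\,\tau$ where $z=0$ and $r\leq1$. Moreover, $h-\xi\cdot Dh\geq0$ and
$$
\zeta-\xi\cdot D\zeta=1+24\,z^4\qquad\text{if $|\xi|=1$.}
$$
Thus (b) and (c) hold once $\delta$ is small in terms of $\tau$.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of a two-dimensional subspace containing $\xi$ and $e_n$. Since $D^2h\geq\Pi/2$,
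\begin{equation}\label{convexity}
\tr(D^2g\,A^2)\geq\tfrac12\,|A\,\Pi|^2+\tau\,\tr(D^2\zeta\,A^2).
\end{equation}
The admissible triples $(\xi,\Pi,A)$ with $|A|=1$ form a compact set. If $A\,\Pi=0$, then $A^2=(\Id-\Pi)/2$ and so
$$
\tr(D^2\zeta\,A^2)=\tfrac12\,(\zeta_{rr}+\zeta_{zz})=2.
$$
Hence $\tr(D^2\zeta\,A^2)\geq1$ whenever $|A\,\Pi|\leq c$. For small $\tau$, the right side of \eqref{convexity} is therefore positive on the whole compact set. This gives (a).
\end{proof}

We fix $g$ and $\delta$ as in Lemma \ref{g} for this section and the next.

\begin{prop}\label{separation}
For every $r\in(0,1)$, there is $\theta=\theta(n,r)>0$ with the following property. Let $\Omega$ be $2$-stable in $B_{2r}(x)$ and let $e$ be a unit vector such that
$$
|\{y\in\Omega\cap B_{2r}(x):\operatorname{dist}(Du(y),\{\pm e\})>\delta\}|\leq\theta.
$$
Then $|e\cdot Du|>\delta$ in $\Omega\cap B_r(x)$.
\end{prop}
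\begin{proof}
We may assume that $e=e_n$. Let $v=g(Du)$. Since $Du$ is harmonic and $D^2u=T-\Id$, property (a) gives
$$
\Delta v=\tr\big(D^2g(Du)\,(D^2u)^2\big)\geq c\,|D^2u|^2-C.
$$
On $\partial\Omega$, property (b) and Lemma \ref{w} give
$$
\mu\cdot Dv=(n-H)\,Du\cdot Dg(Du)\leq(n-H)\,(v-\delta).
$$
Let $0\leq\ell\leq\delta$ and $G=(v-\ell)_+$. Let $\eta\geq0$ be a test function supported in $B_{2r}(x)$. Note that $G\,\mu\cdot Dv\leq(n-H)\,G^2$ and $|D(\eta\,G)|^2=G^2\,|D\eta|^2+Dv\cdot D(\eta^2\,G)$. Integrating by parts, we find
$$
-2\int_{\partial\Omega}\eta^2\,G^2\leq Q(\eta\,G)\leq\int_\Omega G^2\,|D\eta|^2-\int_\Omega\eta^2\,G\,\Delta v.
$$
We estimate the left side using \eqref{trace}, the bound $G\leq C$, and
\begin{equation}\label{derivative}
|D(\eta^2\,G^2)|\leq C\,G\,(\eta\,|D\eta|+\eta^2\,|D^2u|).
\end{equation}
After absorbing the term that is linear in $|D^2u|$, we obtain
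$$
\int_\Omega\eta^2\,G\,|D^2u|^2\leq C\int_\Omega G\,(\eta^2+|D\eta|^2).
$$
By \eqref{derivative} and Lemma \ref{Sobolev},
\begin{equation}\label{iteration}
\|\eta^2\,G^2\|_{L^{n/(n-1)}(\Omega)}\leq C\int_{\Omega\cap\{v>\ell\}}(\eta^2+|D\eta|^2).
\end{equation}

For $j\geq0$, let $r_j=(1+2^{-j})\,r$, $\ell_j=(1-2^{-j})\,\delta$, and $a_j=|\Omega\cap B_{r_j}(x)\cap\{v>\ell_j\}|$. We use \eqref{iteration} with $\ell=\ell_j$ and a cutoff function between $B_{r_{j+1}}(x)$ and $B_{r_j}(x)$. This gives
$$
a_{j+1}\leq\big(C\,r^{-2}\,16^j\,a_j\big)^{n/(n-1)}.
$$
By (c), $a_0\leq\theta$. If $\theta$ is small, induction shows that $a_j\leq16^{-nj}\,\theta$. Thus $v\leq\delta$ in $\Omega\cap B_r(x)$, and (c) gives the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{prop}\label{gap}
There are $\varepsilon>0$ and $R_0>0$, depending only on $n$, such that the following holds. If $\Omega$ is connected and $(1+\varepsilon)$-stable in $B_{R_0}(x)$ for some $x\in\Omega$, then $\Omega$ is a ball of radius $1$.
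\end{prop}
\begin{proof}
If not, then by Lemma \ref{facts} there are unbounded connected solutions $\Omega_j$ that contain $0$ and are $(1+1/j)$-stable in $B_{16^j}(0)$. We write $u_j$, $T_j$, $w_j$ for the associated quantities and let $V_j(\lambda)=|\Omega_j\cap B_\lambda(0)|$.

\emph{Step 1: Choice of base points.} By Lemma \ref{Sobolev}, $V_j(4^{2j})\leq C\,16^{nj}\,V_j(4^j)$. Hence there is $\lambda_j\in\{4^j,4^{j+1},\dots,4^{2j-1}\}$ with $V_j(4\,\lambda_j)\leq C\,V_j(\lambda_j)$. By Lemma \ref{Hessian},
$$
\int_{\Omega_j\cap B_{2\lambda_j}(0)}|T_j|^2\leq C\,j^{-1}\,V_j(\lambda_j).
$$
Let $L_j=j^{1/(2n)}$. By Fubini's theorem, the mean of $\int_{\Omega_j\cap B_{L_j}(x)}|T_j|^2$ over $x\in\Omega_j\cap B_{\lambda_j}(0)$ is at most $C\,j^{-1/2}$. After translating $\Omega_j$, we may thus assume that $0\in\Omega_j$, that $\Omega_j$ is $2$-stable in $B_{L_j}(0)$, and that
$$
\int_{\Omega_j\cap B_{L_j}(0)}|T_j|^2\to0.
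$$
Fix $L>0$ and let $\eta=(\exp(-|x|)-\exp(-L))_+$. Recall that $0\leq w_j\leq1$. By \eqref{trace} with $\phi=w_j\,\eta$,
$$
(n-1)\int_{\Omega_j}w_j\,\eta\leq2\int_{\Omega_j}|T_j|\,\eta+\exp(-L)\,|B_L(0)|.
$$
Letting first $j\to\infty$ and then $L\to\infty$, we see that $\int_{\Omega_j\cap K}w_j\to0$ for every compact set $K$.

\emph{Step 2: The limit.} Extended by zero, the functions $u_j$ are $1$-Lipschitz and bounded by $1$. Along a subsequence, they converge locally uniformly to a function $u_\infty$. The convergence is smooth on compact subsets of $W=\{u_\infty>0\}$. By Step 1, $D^2u_\infty=-\Id$ and $|Du_\infty|^2+2\,u_\infty=1$ in $W$. Since $u_\infty=0$ on $\partial W$, every component of $W$ is a ball $B_1(z)$, on which $u_\infty(y)=(1-|y-z|^2)/2$. By Lemma \ref{nondegeneracy},
\begin{equation}\label{measure}
|(\Omega_j\setminus W)\cap K|\to0\qquad\text{for every compact set $K$.}
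\end{equation}
Lemma \ref{Sobolev} now shows that $W\neq\emptyset$. After a fixed translation, $B_1(0)$ is a component of $W$.

\emph{Step 3: There are no necks.} Let $r=(\delta/12)^2$. Let $|x|=1$, let $B_1(z)$ be a component of $W$, and let $y\in B_1(z)\cap B_{2r}(x)$. Then $Du_\infty(y)=z-y$. If $z=0$, we have $|Du_\infty(y)+x|\leq2\,r$. Otherwise, $|z|\geq2$ and $|z-x|\leq1+2\,r$, so that
$$
|z-2\,x|^2=2\,|z-x|^2+2-|z|^2\leq16\,r\qquad\text{and}\qquad|Du_\infty(y)-x|\leq6\,\sqrt r.
$$
In both cases, $\operatorname{dist}(Du_\infty(y),\{\pm x\})\leq\delta/2$. Also, $Du_j\to Du_\infty$ in measure on $W\cap B_2(0)$. In view of \eqref{measure}, for large $j$, Proposition \ref{separation} applies to $\Omega_j$ at all $x\in\partial B_1(0)$, with $e=x$. Therefore,
\begin{equation}\label{radial}
|x\cdot Du_j(t\,x)|>\delta\qquad\text{whenever $|x|=1$, $|t-1|<r$, and $t\,x\in\Omega_j$.}
\end{equation}

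Fix $t_0\in(1-r,1)$ with $1-t_0^2<\delta\,r$. For large $j$, we have $\bar B_{t_0}(0)\subset\Omega_j$. Moreover, $u_j(t_0\,x)<\delta\,r$ and $x\cdot Du_j(t_0\,x)<0$ for all $|x|=1$. By \eqref{radial}, for $t\geq t_0$, the function $t\mapsto u_j(t\,x)$ decreases at rate at least $\delta$ until the ray first meets $\partial\Omega_j$. This happens at some $t(x)<t_0+r$, and the intersection is transverse. It follows that $t(x)$ is continuous in $x$. The bounded set
$$
\{t\,x:|x|=1,\ 0\leq t<t(x)\}
$$
is thus open and closed in $\Omega_j$. This is impossible, as $\Omega_j$ is connected and unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon$ and $R_0$ be as in Proposition \ref{gap} and let $R=3\,R_0$. The component $\Omega'$ containing $x$ is unbounded by Lemma \ref{facts}. Choose $x'\in\Omega'$ with $|x-x'|=2\,R_0$. By Proposition \ref{gap}, there are $\phi_1,\phi_2\in C_c^\infty(\bar\Omega')$, supported in $B_{R_0}(x)$ and $B_{R_0}(x')$ respectively, with $Q(\phi_i)<-(1+\varepsilon)\int_{\partial\Omega'}\phi_i^2$. Their supports are disjoint, so every nontrivial linear combination satisfies the same inequality. One such combination has integral zero over $\partial\Omega'$. We extend it by zero to the other components.

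It remains to compute $\sigma(\Omega)$ when all components are unit balls, so that $n-H=1$. For a single ball, $\sigma(\Omega)=0$ because the first nonzero Steklov eigenvalue is $1$. For several balls, clearly $\sigma(\Omega)\geq-1$. The difference of the characteristic functions of two components shows that equality holds.
\end{proof}

\section{Harmonic functions in dimension three}
In this section, $n=3$. Let $f\in C^\infty(\bar\Omega)$ satisfy $\mu\cdot Df=0$ on $\partial\Omega$ and be harmonic in $\Omega\cap U$, where $U\subset\R^3$ is open. Let $\rho=|Df|$, $\xi=Du$, and $B=-D^2u$. At points of $\bar\Omega\cap U$ where $\rho>0$, we define
$$
e=\frac{Df}\rho,\qquad S=\frac{D^2f}\rho,\qquad L=S\,e=D\log\rho,\qquad s=e\cdot\xi,
$$
$$
E=B-\tfrac32\,(\Id-e\otimes e),\qquad b=E\,e=B\,e,\qquad\kappa=1-\tfrac25\,|\xi|^2-\tfrac9{10}\,u.
$$
The tensors $S$ and $E$ are symmetric and trace-free. Both vanish if $\Omega$ is the cylinder \eqref{cylinder} and $f$ is the axial coordinate.

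\begin{lem}\label{field}
The vector field
$$
Y=\tfrac32\,\xi-B\,\xi-\tfrac65\,s\,e+\kappa\,L-\tfrac35\,\big((b\cdot e)\,\xi-(b\cdot\xi)\,e\big)+\tfrac25\,s\,b
$$
satisfies $Y\cdot\mu=\frac32-H$ on $\partial\Omega$ and
$$
\rho^{-1}\Div(\rho\,Y)\geq\tfrac14\,|L|^2+c\,(|E|^2+|S|^2).
$$
\end{lem}
\begin{proof}
Note that $Ds=S\,\xi-s\,L-b$. On $\partial\Omega$, we have $\xi=-\mu$, $\kappa=3/5$, and $s=0$. Since $e$ is tangent to $\partial\Omega$, we also have $0=e\cdot Ds=-\mu\cdot L-b\cdot e$ there. Hence $Y\cdot\mu=B(\mu,\mu)-\frac32=\frac32-H$.

At a given point, choose an orthonormal basis with $e_1=e$ and $\xi=s\,e_1+t\,e_2$. Write $\Div_\rho Z=\rho^{-1}\Div(\rho\,Z)=\Div Z+L\cdot Z$. Using that $\Delta f=0$ and that $DB$ is totally symmetric and trace-free, we compute
\begin{align*}
\Div_\rho\xi&=-3+\xi\cdot L,\\
\Div_\rho(B\,\xi)&=-|B|^2+B(\xi,L),\\
\Div_\rho(s\,e)&=\xi\cdot L-s\,S_{11}-E_{11},\\
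\Div_\rho(\kappa\,L)&=\kappa\,(|S|^2-|L|^2)+\tfrac45\,B(\xi,L)-\tfrac9{10}\,\xi\cdot L,\\
\Div_\rho\big((b\cdot e)\,\xi-(b\cdot\xi)\,e\big)&=-3\,E_{11}+|b|^2+2\,S(b,\xi)-B(\xi,L)-E_{11}\,\xi\cdot L+(b\cdot\xi)\,S_{11},\\
\Div_\rho(s\,b)&=S(b,\xi)-s\,b\cdot L-|b|^2+s\,\langle B,S\rangle.
\end{align*}
For the fifth identity, we differentiate $\rho^{-1}\,(B(Df,Df)\,\xi-B(Df,\xi)\,Df)$ and note that the two terms containing $DB$ cancel. We now substitute
\begin{gather*}
|B|^2=|E|^2-3\,E_{11}+\tfrac92,\qquad\langle B,S\rangle=\langle E,S\rangle-\tfrac32\,S_{11},\\
B(\xi,L)=E(\xi,L)+\tfrac32\,(\xi\cdot L-s\,S_{11}).
\end{gather*}
All terms of degree less than two in $(E,S)$ cancel, and we are left with
\begin{align*}
\Div_\rho Y&=|E|^2-|b|^2+\kappa\,(|S|^2-|L|^2)+\mathcal M,\\
\mathcal M&=-\tfrac45\,S(b,\xi)+\tfrac35\,\big(E_{11}\,\xi\cdot L-(b\cdot\xi)\,S_{11}\big)+\tfrac25\,\big(E(\xi,L)+s\,\langle E,S\rangle-s\,b\cdot L\big).
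\end{align*}

Let $E_0=(E_{22}-E_{33})/2$ and $S_0=(S_{22}-S_{33})/2$. Then
$$
|E|^2-|b|^2=\tfrac12\,E_{11}^2+E_{12}^2+E_{13}^2+2\,E_0^2+2\,E_{23}^2,
$$
and $|S|^2-|L|^2$ is the same expression in $S$. Moreover,
\begin{align*}
\mathcal M={}&-\tfrac15\,E_{11}\,(s\,S_{11}+2\,t\,S_{12})+\tfrac15\,t\,E_{12}\,(S_{11}-4\,S_0)-\tfrac45\,t\,E_{13}\,S_{23}\\
&+\tfrac25\,E_0\,(2\,s\,S_0+t\,S_{12})+\tfrac25\,E_{23}\,(2\,s\,S_{23}+t\,S_{13}).
\end{align*}
We complete the square in each of the five components of $E$. This writes $|E|^2-|b|^2+\mathcal M$ as a sum of five squares minus
\begin{align*}
&\tfrac1{50}\,(s\,S_{11}+2\,t\,S_{12})^2+\tfrac1{100}\,t^2\,(S_{11}-4\,S_0)^2+\tfrac4{25}\,t^2\,S_{23}^2\\
&\qquad+\tfrac1{50}\,(2\,s\,S_0+t\,S_{12})^2+\tfrac1{50}\,(2\,s\,S_{23}+t\,S_{13})^2.
\end{align*}
By the Cauchy--Schwarz inequality, this last quantity is at most
\begin{equation}\label{loss}
|\xi|^2\,\big(\tfrac1{25}\,S_{11}^2+\tfrac1{10}\,S_{12}^2+\tfrac1{50}\,S_{13}^2+\tfrac25\,S_0^2+\tfrac6{25}\,S_{23}^2\big).
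\end{equation}
By Lemma \ref{w}, $2\,u\leq1-|\xi|^2$. Thus $\kappa\geq(11+|\xi|^2)/20$ and
\begin{equation}\label{gain}
\kappa\,(|S|^2-|L|^2)-\tfrac14\,|L|^2\geq\tfrac1{40}\,(1+|\xi|^2)\,S_{11}^2+\tfrac3{10}\,(S_{12}^2+S_{13}^2)+\tfrac{11}{10}\,(S_0^2+S_{23}^2).
\end{equation}
Since $|\xi|\leq1$, the right side of \eqref{gain} exceeds \eqref{loss} by at least $c\,|S|^2$. Together with the five squares, this controls $|E|^2+|S|^2$.
\end{proof}

\begin{lem}\label{Poincare}
Let $\Omega$ be $\gamma$-stable in $\R^3$, where $\gamma<3/2$. Every test function $\eta\geq0$ supported in $U$ satisfies
$$
\int_\Omega\rho\,\eta^2\leq C(\gamma)\int_\Omega\rho\,|D\eta|^2.
$$
\end{lem}
\begin{proof}
Assume first that $\rho>0$ on the support of $\eta$. We test $Q$ with $\eta\,\sqrt\rho$. By Lemma \ref{field} and the bound $|Y|\leq C\,(1+|E|+|S|)$,
\begin{align*}
\big(\tfrac32-\gamma\big)\int_{\partial\Omega}\rho\,\eta^2&\leq\int_\Omega\rho\,\big|D\eta+\tfrac12\,\eta\,L\big|^2-\int_\Omega\Div(\rho\,\eta^2\,Y)\\
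&\leq-c\int_\Omega\rho\,\eta^2\,|S|^2+C\int_\Omega\rho\,(\eta\,|D\eta|+|D\eta|^2).
\end{align*}
By \eqref{trace} with $\phi=\rho\,\eta^2$ and the bound $|L|\leq1+|S|^2$,
$$
2\int_\Omega\rho\,\eta^2\leq\int_{\partial\Omega}\rho\,\eta^2+\int_\Omega\rho\,\eta^2\,|S|^2+2\int_\Omega\rho\,\eta\,|D\eta|.
$$
These two estimates and Young's inequality give the claim in this case.

In general, let $\rho_\tau=(\rho^2+\tau^2)^{1/2}$ for $\tau>0$. Since $D^2f$ is trace-free,
$$
\rho_\tau\,\Delta\rho_\tau=|D^2f|^2-|D\rho_\tau|^2\geq\tfrac13\,|D^2f|^2.
$$
Moreover, $|D\rho_\tau|\leq|D^2f|$. We integrate $\Delta\rho_\tau$ against a cutoff function and let $\tau\to0$. This shows that $|D^2f|^2/\rho$ is integrable over $\{\rho>0\}\cap\operatorname{spt}\eta$. We now apply the first case to $\eta\,\min\{1,(\rho/\tau-1)_+\}$. The additional term on the right is bounded by a multiple of
$$
\int_{\Omega\cap\{\tau<\rho<2\tau\}}\eta^2\,\frac{|D^2f|^2}\rho,
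$$
which tends to zero with $\tau$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
\begin{prop}\label{three}
Let $n=3$ and $\gamma<3/2$. If $\Omega$ is connected and $\gamma$-stable in $\R^3$, then $\Omega$ is bounded.
\end{prop}
\begin{proof}
Let $r_0$ be as in Lemma \ref{nondegeneracy}. By that lemma, it suffices to bound the distance $d=|x_0-x_1|$ between the centers of any two disjoint balls $U_i=B_{r_0}(x_i)\subset\Omega$. Choose nonnegative functions $h_i\in C_c^\infty(B_{r_0/4}(x_i))$ with integral $1$.

Since $\Omega$ is connected, the functions $\phi\in W^{1,2}_{\mathrm{loc}}(\bar\Omega)$ with $D\phi\in L^2(\Omega)$, taken modulo constants, form a Hilbert space with norm $\|D\phi\|_{L^2(\Omega)}$. The functional $\phi\mapsto\int_\Omega(h_0-h_1)\,\phi$ is continuous by the Poincar\'e inequality on a bounded subdomain. Hence there is $f$ in this space with
\begin{equation}\label{dipole}
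\int_\Omega Df\cdot D\phi=\int_\Omega(h_0-h_1)\,\phi
\end{equation}
for all such $\phi$. By elliptic regularity, $f\in C^\infty(\bar\Omega)$, $-\Delta f=h_0-h_1$, and $\mu\cdot Df=0$. Let $\rho=|Df|$. Taking $\phi=\min\{|x-x_0|,d\}$ in \eqref{dipole}, we obtain
\begin{equation}\label{lower}
d-r_0\leq\int_\Omega\rho.
\end{equation}

We bound $\int_{U_i}\rho$ by the truncation argument of \cite{BG}. Normalize $f$ to have median zero on $U_i$. Given $t>0$, we take $\phi=\max\{-t,\min\{f,t\}\}$ in \eqref{dipole} and find that $\int_{\Omega\cap\{|f|<t\}}\rho^2\leq2\,t$. The Sobolev--Poincar\'e inequality gives $\|\phi\|_{L^6(U_i)}^2\leq C\,t$. Hence $|U_i\cap\{|f|\geq t\}|\leq C\,t^{-3}$. We split $U_i$ into the sets $\{|f|<1\}$ and $\{2^j\leq|f|<2^{j+1}\}$, $j\geq0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{poles}
\int_{U_i}\rho\leq C+C\sum_{j=0}^\infty(2^j\,2^{-3j})^{1/2}\leq C.
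\end{equation}

For large $\lambda$, let $\eta$ be a cutoff function that vanishes in the balls $B_{r_0/2}(x_i)$ and outside $B_{2\lambda}(0)$, and that equals $1$ in $B_\lambda(0)\setminus(U_0\cup U_1)$. By Lemma \ref{Poincare} and \eqref{poles},
$$
\int_{\Omega\cap B_\lambda(0)}\rho\leq C(\gamma)\,\Big(1+\lambda^{-2}\int_{\Omega\cap B_{2\lambda}(0)}\rho\Big)\leq C(\gamma)\,\big(1+\lambda^{-1/2}\,\|\rho\|_{L^2(\Omega)}\big).
$$
Letting $\lambda\to\infty$ and using \eqref{lower}, we conclude that $d\leq C(\gamma)$.
\end{proof}

\begin{prop}\label{two}
Let $n=2$. If $\Omega$ is connected, $2$-stable in $\R^2$, and not a ball, then $\Omega$ is a strip of width $1$.
\end{prop}
\begin{proof}
Since $T$ is the Hessian of a harmonic function, $\Phi=T_{11}-i\,T_{12}$ is holomorphic. Along $\partial\Omega$, the unit tangent $\tau=i\,\mu$ is an eigenvector of $T$. By Lemma \ref{w},
$$
\Phi\,\tau^2=T(\tau,\tau)=1-H>0.
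$$
Thus the zeros of $\Phi$ form a closed discrete subset of $\bar\Omega$ that does not meet $\partial\Omega$. By the Cauchy--Riemann equations, $\mu\cdot D\log|\Phi|=\tau\cdot D\arg\Phi=-2\,H$. Hence $v=|\Phi|^{1/2}$ satisfies $\mu\cdot Dv=-H\,v$ on $\partial\Omega$, and $v\,\Delta v=|Dv|^2$ away from the zeros. If $\eta$ is a test function that vanishes near the zeros, then
$$
0\leq Q(\eta\,v)+2\int_{\partial\Omega}\eta^2\,v^2=\int_\Omega v^2\,|D\eta|^2-\int_\Omega\eta^2\,|Dv|^2.
$$
As points have zero capacity, $\int_\Omega\eta^2\,|Dv|^2\leq\int_\Omega v^2\,|D\eta|^2$ for all test functions $\eta$.

By Lemma \ref{Hessian}, $\int_{\Omega\cap B_\lambda(0)}v^2\leq C\,\lambda^2$ for $\lambda\geq1$. For the logarithmic cutoff function between $B_\lambda(0)$ and $B_{\lambda^2}(0)$, we therefore have $\int_\Omega v^2\,|D\eta|^2\leq C/\log\lambda$ when $\lambda$ is large. It follows that $v$ is constant. Then $\Phi$ is constant and $H=0$. Thus $D^2u$ is constant with eigenvalues $-2$ and $0$. In suitable coordinates centered at a boundary point, $u(y)=y_1-y_1^2$ and $\Omega=\{0<y_1<1\}$.
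\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Omega'$ be a component of $\Omega$ that is not a ball of radius $1$. Then $\sigma(\Omega')\geq\sigma(\Omega)$, and $\Omega'$ has infinite volume by Lemma \ref{facts}. If $n=3$, Lemma \ref{balancing} and Proposition \ref{three} show that $\sigma(\Omega')\leq-3/2$. If $n=2$ and $\sigma(\Omega)\geq-2$, Lemma \ref{balancing} and Proposition \ref{two} show that $\Omega'$ is a strip of width $1$, so that $\sigma(\Omega')=-2$. Both claims follow.
\end{proof}

\appendix
\section{Periodic solutions near the cylinder}\label{appendix}
Let $m=n-1\geq4$. We write points of $\R^n$ as $(y,z)\in\R^m\times\R$. Let $I_\nu$ be the modified Bessel function of the first kind and let $k>0$ be the solution of
$$
k\,I_{m/2}(k)=I_{m/2-1}(k).
$$
After rescaling, \cite[Theorem 1.1]{FMW} and the remarks following it provide, for small $s>0$, domains
$$
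\Omega_s=\{(y,z):|y|<r_s(z)\}
$$
with a positive periodic solution of $-\Delta u=m$ such that $u=0$ and $|Du|=1$ on $\partial\Omega_s$. Here, $r_s$ has period $2\pi/k_s$, and
$$
k_s=k+O(s),\qquad r_s(z)=1+s\cos(k_s\,z)+O(s^2)\quad\text{in $C^{2,\alpha}$.}
$$
These domains and solutions are smooth by \cite{KN}. The dilated domain $(m/n)\,\Omega_s$ is a solution of \eqref{Serrin}.

\begin{lem}\label{Bessel}
The number $q=k^2-m+1$ satisfies $1<q<\sqrt{m-1}$.
\end{lem}
\begin{proof}
Let $P_j=k\,I_{j/2}(k)/I_{j/2-1}(k)>0$. The recurrence $I_{\nu-1}(k)-I_{\nu+1}(k)=2\,\nu\,I_\nu(k)/k$ gives $P_j\,(j+P_{j+2})=k^2$. Since $P_m=1$,
$$
k^2=m+P_{m+2},\qquad q=1+P_{m+2},\qquad P_{m+2}=\frac m{m+1+P_{m+4}}<1.
$$
This proves the claim for $m\geq5$. For $m=4$, we have $4<k^2<5$. Successively, $P_{10}<1/2$, $P_8>8/17$, and $P_6<68/93$. Hence $q^2<(161/93)^2=25921/8649<3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counterexample}]
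Let $M$ be the quotient of $\Omega_s$ by its period. We abbreviate $r=r_s$ and write $\langle\,\cdot\,\rangle$ for the mean in $z$ over a period. The mean curvature of $\partial M$ is
\begin{equation}\label{H}
H=\frac{m-1}{r\,(1+r'^2)^{1/2}}-\frac{r''}{(1+r'^2)^{3/2}}=m-1+q\,s\cos(k_s\,z)+O(s^2).
\end{equation}
The divergence theorem gives $|\partial M|=m\,|M|$, that is, $\langle r^{m-1}\,(1+r'^2)^{1/2}\rangle=\langle r^m\rangle$. Therefore, $\langle r'^2\rangle=2\,\langle r^m-r^{m-1}\rangle+O(s^3)$. Let $\bar H$ be the mean of $H$ over $\partial M$. Integrating by parts, we obtain
$$
\frac{\langle r^m\rangle\,\bar H}{m-1}=\langle r^{m-2}\,(1+r'\arctan r')\rangle=\langle r^m\rangle+\langle r^{m-2}\,(r-1)^2\rangle+O(s^3).
$$
Consequently,
\begin{equation}\label{mean}
m-\bar H=1-\tfrac12\,(m-1)\,s^2+O(s^3).
\end{equation}

The function
$$
\psi(y,z)=\frac{|y|^{1-m/2}\,I_{m/2-1}(k_s\,|y|)}{I_{m/2-1}(k_s)}\,\cos(k_s\,z)
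$$
is harmonic on $M$. By the choice of $k$, both $\psi$ and $\mu\cdot D\psi$ equal $\cos(k_s\,z)+O(s)$ on $\partial M$. Hence $\int_M|D\psi|^2=|\partial M|/2+O(s)$. By \eqref{H}, $H-\bar H=q\,s\,\mu\cdot D\psi+O(s^2)$.

Let $\phi$ be a Lipschitz function on $\bar M$. Write $\phi=a+\phi_0$, where $a$ is constant and $\int_{\partial M}\phi_0=0$, and let $N=\|D\phi\|_{L^2(M)}$. The trace and Poincar\'e inequalities give $\int_{\partial M}\phi_0^2\leq C\,N^2$, uniformly in $s$. Since $\int_{\partial M}\phi_0\,\mu\cdot D\psi=\int_MD\phi_0\cdot D\psi$,
\begin{align*}
N^2+\int_{\partial M}(H-\bar H)\,\phi^2&\geq(1-C\,s)\,N^2-2\,|a|\,\big(q\,s\,\sqrt{|\partial M|/2}+C\,s^2\big)\,N\\
&\geq-\big(\tfrac12\,q^2\,s^2+C\,s^3\big)\,a^2\,|\partial M|.
\end{align*}
Note that $a^2\,|\partial M|\leq\int_{\partial M}\phi^2$. With \eqref{mean}, this gives
\begin{equation}\label{periodic}
\int_M|D\phi|^2-\int_{\partial M}(m-H)\,\phi^2\geq-\gamma_s\int_{\partial M}\phi^2,\qquad\gamma_s=1-\tfrac12\,(m-1-q^2)\,s^2+C\,s^3.
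\end{equation}
By Lemma \ref{Bessel}, $\gamma_s<1$ for small $s>0$.

Given $\phi\in C_c^\infty(\bar\Omega_s)$, let $\phi_j$ be its translate by $j$ periods and let $\tilde\phi=(\sum_{j\in\mathbb Z}\phi_j^2)^{1/2}$. Then $\tilde\phi$ is periodic and Lipschitz, with $|D\tilde\phi|^2\leq\sum_j|D\phi_j|^2$. Applying \eqref{periodic} to $\tilde\phi$ shows that \eqref{periodic} holds for $\phi$ with $\Omega_s$ in place of $M$. By scaling,
$$
\sigma\Big(\frac mn\,\Omega_s\Big)\geq-\frac nm\,\gamma_s>-\frac n{n-1}
$$
for all small $s>0$.
\end{proof}

\end{document}
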